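\documentclass[11pt]{article}
\usepackage{amsmath}

\newcommand{\as}{\alpha_{\scriptscriptstyle S}}
\newcommand{\aem}{\alpha_{\rm em}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{{\cal O}}
\newcommand{\cM}{{\cal M}}

\title{QCD radiative corrections to $\gamma^*\gamma^*\to$ hadrons\\
beyond the double-logarithmic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the high-energy limit of the quark-exchange contribution to the
total cross section for $\gamma^*\gamma^*\to$ hadrons. At order $\as$ we
obtain all the logarithms and the constant term analytically, for transverse
and longitudinal photons. We then sum the three highest towers of logarithms
to all orders, with running coupling; only the first was known. The third
tower is explicit through order $\as^3$, and at all orders up to
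colour-suppressed $\pi^2$ terms, which we express through the non-singlet
splitting function. The derivation rests on a leading-region power counting,
which we test against known two- and three-loop results.
\end{abstract}

A cross section that depends on one hard scale is usually well described by
the first few terms of its expansion in $\as$. When the collision energy is
much larger than that scale, the coefficients grow like powers of a large
logarithm $Y$, and one needs to control them at all orders. The collision of
two virtual photons is a clean place to study this growth, since no parton
densities are involved. Gluon exchange in the crossed channel starts at order
$\as^2$, dominates asymptotically, and is resummed by the BFKL
equation~\cite{BFKLgg}, by now at next-to-leading logarithmic
accuracy~\cite{NLLgg}. Quark exchange starts at order $\as^0$ and gives most
of the rate at LEP2. Its next-to-leading order (NLO) correction was computed
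numerically by Cacciari, Del Duca, Frixione and Tr\'ocs\'anyi~\cite{CDFT},
who found that it grows quickly with $Y$. The double logarithms
$\as^nY^{2n+1}$ were summed by Bartels and Lublinsky~\cite{BL}, and extended
to non-forward scattering in Ref.~\cite{EIT}. To our knowledge no complete
subleading tower has been computed, and the analyses of Ref.~\cite{NLLgg}
include quark exchange at lowest order only.

In this paper we obtain the complete high-energy limit of the NLO total cross
section, and the towers $\as^nY^{2n}$ and $\as^nY^{2n-1}$. When one virtuality
is much larger than the other, the cross section is a structure function of
the virtual photon, and obeys an evolution equation~\cite{UW,USU}. We show
that its high-energy logarithms obey the same equation when the virtualities
are comparable, and that the symmetry between the two photons then selects
the solution. The idea of combining collinear evolution with the symmetry
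between two scales comes from the collinear improvement of the BFKL
kernel~\cite{Salam}. A related symmetry has been used to resum non-singlet
anomalous dimensions at small spin~\cite{MMS}.

We consider the process
\begin{equation}
\gamma^*(q_1)+\gamma^*(q_2)\longrightarrow{\rm hadrons}
\end{equation}
with massless quarks, and define
\begin{equation}
Q_i^2=-q_i^2,\qquad s=2q_1\cdot q_2,\qquad
Y=\ln\frac{s}{Q_1Q_2},\qquad r=\ln\frac{Q_1^2}{Q_2^2}.
\end{equation}
At high energy $Y$ tends to the variable of the same name in
Ref.~\cite{CDFT}. By quark exchange we mean the gauge-invariant set of
forward-scattering diagrams in which the four photons are attached to the same
quark loop. Through NLO there are no other diagrams. For photon polarisations
$i,j=T,L$~\cite{Budnev} we write this contribution as
\begin{equation}
\sigma_{ij}=\frac{4\pi\aem^2N_c}{s}\sum_qe_q^4\;f_{ij}(Y,r).
\end{equation}
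The $\overline{\rm MS}$ coupling is taken at the scale $\mu^2=Q_1Q_2$, and we
set
\begin{equation}
a=\frac{\as}{4\pi},\qquad \lambda=2C_Fa,\qquad
\beta_0=\frac{11}{3}C_A-\frac23n_f,\qquad b=\frac{\beta_0}{2C_F}.
\end{equation}
Terms suppressed by powers of $Q_i^2/s$ are dropped in the results.

Through NLO we find
\begin{align}
f_{TT}&=2Y-2+\lambda\left[Y^3-\frac32Y^2
+\Big(2-8\zeta_2-\frac{r^2}{4}\Big)Y+10\zeta_2+\frac{r^2}{8}\right],
\label{nloTT}\\
f_{LT}&=f_{TL}=\lambda\,(4Y-6),\qquad f_{LL}=0.
\label{nloLT}
\end{align}
To all orders, at fixed $r$, we find
\begin{align}
f_{TT}&=2Y-2+\sum_{n\ge1}\frac{\lambda^n}{n!\,(n+1)!}
\Big[2Y^{2n+1}+A_nY^{2n}+B_nY^{2n-1}+\ord(Y^{2n-2})\Big]+\delta f,
\label{main}\\
A_n&=(2n+1)\big[n-2-b\,(n-1)\big],
\label{An}\\
\frac{B_n}{n}&=n^3-3n^2+\frac72n+\frac52-\frac{r^2}{2}-4\zeta_2\,n(3n+1)
+\frac{10C_A}{3C_F}(n^2-1)\nonumber\\
&\quad-\frac{2b}{3}(n-1)(3n^2-17n-14)
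+\frac{b^2}{6}(n-1)(n-2)(n^2+11n+6).
\label{Bn}
\end{align}
The term $\delta f$ belongs to the third tower and is suppressed at large
$N_c$. It is given in Eq.~(\ref{deltaf}), and starts with
\begin{equation}
\delta f=-\frac35\,\zeta_2\,C_F(C_A-2C_F)(5C_A-6C_F)\,a^3Y^5+\ord(a^4Y^7).
\end{equation}
Since $A_n$ and $B_n$ are polynomials in $n$, the sums in Eq.~(\ref{main})
reduce to modified Bessel functions $I_k$ of argument $z=2\sqrt\lambda\,Y$.
The first two towers add up to
\begin{equation}
f_{TT}\simeq\frac{2I_1}{\sqrt\lambda}+zI_1-2I_0-3I_2
-b\,\big(zI_1-I_0-2I_2+1\big),
\end{equation}
where the first term is the result of Ref.~\cite{BL}. A longitudinal photon
first contributes at the level of the third tower,
\begin{equation}
f_{LT}\simeq f_{TL}\simeq4\sqrt\lambda\,I_1(z),
\label{allLT}
\end{equation}
and $f_{LL}$ is beyond that accuracy.

We begin the derivation by asking how the high-energy limit can depend on $r$.
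At order $a^n$ the forward amplitude $T$ has $n+1$ loops. Each loop yields at
most two logarithms, one from its rapidity and one from its transverse
momentum~\cite{KL,BL}. Integrals over strongly ordered momenta give
polynomials in the logarithms of their end points, that is in $Y$ and $r$. Any
other function of $r$ must come from a region in which $Q_1^2$ and $Q_2^2$
enter the same integral, and this integral does not factorise.

Such a region costs logarithms. Let $q_1^+$ and $q_2^-$ be the large light-cone
components, with $Q_i^2=-q_i^+q_i^-$. For a soft momentum $l$, the denominator
$(l+q_1)^2$ reduces to $q_1^+(l^-+q_1^-)$, and the virtuality merely cuts off
a longitudinal integral. It sets the scale of a transverse momentum only if
$l^+\sim q_1^+$. The region must therefore contain a loop collinear to the
first photon, with $l_\perp\sim Q_1$, and another collinear to the second,
with $l_\perp\sim Q_2$. Neither gives a logarithm. These two loops are far
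apart in rapidity, so their transverse momenta can be correlated only through
a third loop, made of crossed-channel lines with $l_\perp\sim Q_i$. That loop
gives at most a rapidity logarithm. Hence the region does not exist for
$n\le1$, and yields one power of $Y$ for $n=2$.

For $n\ge3$ at least one more logarithm is lost. Suppose first that only the
reggeized quark and antiquark are exchanged. The transverse momentum must then
stay of order $Q_i$ in every cell of the ladder, since a much harder or much
softer cell splits the integral into a product. The transverse logarithms of
soft gluons cancel in the colour-singlet kernel~\cite{Kirschner}, so each
further loop gives one logarithm at most. If instead gluons are exchanged
alongside the pair, the loop closed by an extra exchanged line gives a phase
in place of a rapidity logarithm. We conclude that the terms of $T$ which are
not polynomial in $r$ are
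\begin{equation}
\mbox{absent for }n\le1,\qquad \ord(Y)\mbox{ for }n=2,\qquad
\ord(Y^{2n-4})\mbox{ for }n\ge3.
\label{count}
\end{equation}
This is a leading-region argument, of the kind on which double-logarithmic
resummations are based, and not a graph-by-graph theorem. It implies more
relations than we need, and below we test the extra ones at two and three
loops.

A polynomial in $r$ is determined by its behaviour at large $r$. All the terms
of interest can thus be computed for $s\gg Q_1^2\gg Q_2^2$, where the operator
product expansion applies. Let $x=Q_1^2/s$, and let
$\cM(\om)=\int_0^1dx\,x^{\om-1}f_{TT}$ be the moments at leading twist. We
write $\partial_i=\partial/\partial\ln Q_i^2$ and
$\partial=\partial_1+\partial_2$. Then~\cite{UW,USU}
\begin{equation}
\cM=C\,q+C^\gamma,\qquad \partial_1q=k+P\,q.
\label{ope}
\end{equation}
Here $q$ is the non-singlet quark density of the second photon, and $k$ and
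$P=P^+_{\rm ns}$ are the photon-quark and quark-quark splitting functions. The
quark and photon coefficient functions $C$ and $C^\gamma$ are those of
$F_2-F_L$. The coupling in these four functions is taken at $Q_1^2$.

The derivative $Z=-\partial_2\cM$ obeys a homogeneous equation,
\begin{equation}
\partial_1Z=KZ,\qquad K=P+\partial\ln C.
\label{hom}
\end{equation}
We denote by $M$ the value of $\cM$ at $r=0$. On that line
$\partial=-(\beta_0a^2+\dots)\,d/da$, and Eq.~(\ref{ope}) gives
\begin{equation}
Z=C\,k+(K-\partial)(M-C^\gamma).
\label{Zdiag}
\end{equation}

The moments also fix the real part of the amplitude, because there is no
gauge-invariant operator of twist two and spin zero. With the normalisation
${\rm Im}\,T=\pi f_{TT}$, one has $T=2\sum_{N=2,4,\dots}x^{-N}\cM(N)$, without
a subtraction constant. We turn the sum into a contour integral and keep the
pole at $\om=0$, which dominates at small $x$. Since $\ln(1/x)=Y-r/2$,
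\begin{equation}
T=-\mathop{\rm Res}_{\om=0}\;\tau(\om)\,\frac{e^{\om Y}}{\om}\,
e^{-\om r/2}\cM(\om),\qquad
\tau(\om)=\pi\om\Big(\cot\frac{\pi\om}{2}-i\Big).
\label{SW}
\end{equation}
The factor $\tau=2+\ord(\om)$ acts as an invertible power series in $d/dY$, and
does not change the degree in $Y$. Apart from it, $Y^j/j!$ multiplies the
coefficient of $\om^{-j}$ in $e^{-\om r/2}\cM$, for all $j\ge0$.

We now impose Bose symmetry, which makes $T$ even in $r$. Let us call a series
$\sum_na^nR_n(\om)$ a {\em remainder} if
\begin{equation}
R_0,\,R_1=\ord(\om),\qquad R_2=\ord(\om^{-1}),\qquad
R_n=\ord(\om^{4-2n})\quad(n\ge3).
\label{rem}
\end{equation}
This property is preserved by $\partial$ and by multiplication by $\om$. By
Eqs.~(\ref{count}) and (\ref{SW}), the part of $e^{-\om r/2}\cM$ odd in $r$ is
a remainder. With $E=\om-\partial$, its first and third derivatives show that
$R=(E+2\partial_2)\cM$ and $R'=(E+2\partial_2)^3\cM$ are remainders at $r=0$.
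So is
\begin{equation}
\rho=\tfrac14(E^2R-R')=(\om+\partial-2\partial_1)(\om-\partial_1)Z.
\end{equation}
We eliminate $\partial_1$ by means of Eq.~(\ref{hom}), and obtain at $r=0$
\begin{align}
&(\om-\partial)M=2Z+R,
\label{eq1}\\
&\big[\om-2K-2\,\partial\ln(\om-K)\big]H+\partial H=\rho,
\qquad H=(\om-K)Z.
\label{eq2}
\end{align}
These two equations determine the logarithms of the cross section from the
kernel $K$ and a few low-order constants.

Longitudinal photons are treated in the same way. If $C^L$ is the quark
coefficient function of $F_L$, then $-\partial_2\cM_{LT}=(C^L/C)Z$. The photon
operator has no leading-twist matrix element in a longitudinal target, so that
$\partial_1\cM_{TL}=K\cM_{TL}$ and $\cM_{LL}=(C^L/C)\cM_{TL}$. Bose symmetry
now says that $e^{-\om r/2}\cM_{LT}(r)-e^{\om r/2}\cM_{TL}(-r)$ is a
remainder. Its value and first derivative at $r=0$ give
\begin{equation}
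(\om-K)M_{TL}=\frac{C^L}{C}\,Z+\rho^L,
\label{eq3}
\end{equation}
where $\rho^L$ is again a remainder.

We first apply these equations at NLO. A subscript $n$ on any of the above
functions denotes its coefficient of $a^n$. Let $p=x^2+(1-x)^2$ and
$\ell=\ln[(1-x)/x]$. At lowest order and leading twist,
$f_{TT}=p\,(r-2\ln x-2)$ and $f_{LT}=f_{TL}=4x(1-x)$~\cite{Budnev}. The other
ingredients are~\cite{photon,coeff}
\begin{align}
k_0(x)&=p,\qquad C^\gamma_0(x)=p\,\ell-1+4x(1-x),\qquad C^L_1(x)=4C_Fx,
\nonumber\\
k_1(x)&=C_F\big[4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln(1-x)\nonumber\\
&\hspace{3.2em}+p\,(2\ell^2-4\ell-4\zeta_2+10)\big],\nonumber\\
P_1(\om)&=C_F\Big[3-4S_1+\frac{2}{\om(\om+1)}\Big],\nonumber\\
C_1(\om)&=C_F\Big[2S_1^2-2S_2+3S_1-\frac{2S_1}{\om(\om+1)}
+\frac{2}{\om^2}+\frac3\om-9\Big],
\end{align}
where $S_1=\zeta_2\om-\zeta_3\om^2+\dots$ and $S_2=2\zeta_3\om+\dots$ are
harmonic sums. With $q_0=M_0-C_0^\gamma$, the expansions about $\om=0$ read
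\begin{align}
k_0&=\om^{-1}-1+\tfrac32\om-\tfrac74\om^2+\dots,\nonumber\\
q_0&=\om^{-2}-\om^{-1}+\zeta_2-2+(\tfrac{11}{2}-\zeta_2-\zeta_3)\om+\dots,
\nonumber\\
P_1/C_F&=2\om^{-1}+1+(2-4\zeta_2)\om+(4\zeta_3-2)\om^2+\dots,\nonumber\\
C_1/C_F&=2\om^{-2}+3\om^{-1}-9-2\zeta_2+(5\zeta_2-2\zeta_3)\om+\dots.
\end{align}
At lowest order Eq.~(\ref{eq1}) gives $\om M_0=2k_0+\ord(\om)$, which
reproduces both terms of the Born result $2Y-2$. At order $a$,
Eq.~(\ref{Zdiag}) gives $Z_1=k_1+C_1k_0+P_1q_0$. Up to $\ord(\om)$,
\begin{align}
k_1/C_F&=2\om^{-3}-3\om^{-2}+(14-4\zeta_2)\om^{-1}-15,\nonumber\\
C_1k_0/C_F&=2\om^{-3}+\om^{-2}-(9+2\zeta_2)\om^{-1}+10+7\zeta_2-2\zeta_3,
\nonumber\\
P_1q_0/C_F&=2\om^{-3}-\om^{-2}-(3+2\zeta_2)\om^{-1}+5+3\zeta_2+2\zeta_3.
\end{align}
Hence Eq.~(\ref{eq1}) fixes all the poles of $M_1$,
\begin{equation}
\frac\om2M_1=Z_1+\ord(\om)=C_F\Big[\frac{6}{\om^3}-\frac{3}{\om^2}
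+\frac{2-8\zeta_2}{\om}+10\zeta_2\Big]+\ord(\om).
\end{equation}
The dependence on $r$ follows from Eq.~(\ref{ope}),
\begin{equation}
\cM_1=M_1+rZ_1+\frac{r^2}{2}P_1k_0,\qquad
P_1k_0=C_F\Big[\frac{2}{\om^2}-\frac1\om+4-4\zeta_2\Big]+\ord(\om).
\end{equation}
Replacing $\om^{-j-1}$ by $(Y-r/2)^j/j!$, we obtain Eq.~(\ref{nloTT}).
Similarly, the lowest-order value $M_{TL}=2-3\om+\dots$ and Eq.~(\ref{eq3})
give
\begin{equation}
\om M_{TL,1}=P_1(2-3\om)+C^L_1k_0+\ord(\om)
=4C_F\Big(\frac2\om-3\Big)+\ord(\om).
\label{MTL}
\end{equation}
Adding the term $rP_1(2-3\om)$ generated by the evolution, we obtain
Eq.~(\ref{nloLT}). At this order $\cM_{LL}$ has no pole.

Two tests of Eq.~(\ref{count}) are available at this order. First,
Eq.~(\ref{eq2}) gives
\begin{equation}
\rho_1=\om^2Z_1-3\om P_1k_0=C_F(4\zeta_2-10)\,\om+\ord(\om^2).
\label{rho1}
\end{equation}
The pole and the constant cancel, as Eq.~(\ref{rem}) requires. Second, the
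poles of $M_{LT,1}$ can be computed directly, as the sum of
$C^L_1q_0=4C_F(\om^{-2}-2\om^{-1}+\dots)$ and of the two-loop photon
coefficient function of $F_L$. The latter tends to $-4C_F(\ln x+1)$ at small
$x$~\cite{coeff}. The sum is $4C_F(2\om^{-2}-3\om^{-1})$, in agreement with
Eq.~(\ref{MTL}). This checks the constant term of the cross section as well as
the logarithm.

To go to higher orders, we assign to $a^n\om^j$ the weight $2n+j$. The three
towers of Eq.~(\ref{main}) are the terms of weight $-2$, $-1$ and $0$ in $M$.
They require $R$ through weight 1, and $K$ and $\rho$ through weight 3. To
this accuracy $R$ is a multiple of $\om$, which adds no pole to $M$. From
$\rho_0=\om^2k_0$ and Eqs.~(\ref{rem}) and (\ref{rho1}),
\begin{equation}
\rho=\om\Big[1-\om+\frac32\om^2+(2\zeta_2-5)\lambda\Big]
+\Delta\,\frac{a^2}{\om}.
\label{rho}
\end{equation}
Only the constant $\Delta$ is left to be determined.

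We fix it at order $a^2$, where Eqs.~(\ref{eq2}) and (\ref{Zdiag}) read
\begin{align}
\om^2Z_2&=3\om(P_1Z_1+K_2k_0)-2P_1^2k_0+\beta_0(\om Z_1+P_1k_0)+\rho_2,
\label{Z2a}\\
Z_2&=k_2+C_1k_1+C_2k_0+K_2q_0+(P_1+\beta_0)(M_1-C_1^\gamma).
\label{Z2b}
\end{align}
The three highest poles of the two-loop functions are~\cite{coeff,MVVns}
\begin{align}
\frac{K_2}{C_F}&=\frac{4C_F}{\om^3}+\frac{4C_F-4\beta_0}{\om^2}
+\frac{\frac{13}{3}\beta_0+\frac{20}{3}C_A-(4+8\zeta_2)C_F}{\om},\nonumber\\
\frac{C_2}{C_F}&=\frac{10C_F}{\om^4}+\frac{18C_F-5\beta_0}{\om^3}
+\frac{6\beta_0+10C_A-(25+24\zeta_2)C_F}{\om^2},\nonumber\\
\frac{C^\gamma_1}{C_F}&=\frac{5}{\om^4}-\frac{3}{2\om^3}
+\frac{4-8\zeta_2}{\om^2}.
\end{align}
Equations (\ref{Z2a}) and (\ref{Z2b}) then give in turn
\begin{align}
Z_2&=\frac{40C_F^2}{\om^5}-\frac{4C_F\beta_0}{\om^4}
+\frac{(11-112\zeta_2)C_F^2+21C_F\beta_0+20C_FC_A+\Delta}{\om^3}+\dots,
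\nonumber\\
k_2&=\frac{8C_F^2}{\om^5}-\frac{6C_F^2+2C_F\beta_0}{\om^4}
+\frac{(\frac{89}{2}-28\zeta_2)C_F^2+\frac{37}{6}C_F\beta_0
+\frac{10}{3}C_FC_A+\Delta}{\om^3}+\dots.
\label{k2}
\end{align}
The three-loop function $k_2$ is known~\cite{VMVphoton}, in a normalisation
four times ours. In QCD, Eq.~(\ref{k2}) amounts to
\begin{equation}
4k_2(x)=\frac{64}{27}\ln^4x+\Big(\frac{80}{3}-\frac{32}{27}n_f\Big)\ln^3x
+(202.0-10.96\,n_f+2\Delta)\ln^2x+\dots.
\label{k2x}
\end{equation}
The first two terms contain no free parameter, and coincide with those in
Eq.~(6) of Ref.~\cite{VMVphoton}. The $C_F^2$ part of $k_2$ can also be read
off exactly from the $C_F^2n_f$ part of the three-loop $P_{qg}$, divided by
$2n_f$. Equation (3.11) of Ref.~\cite{VMVsinglet} gives
$8\om^{-5}-6\om^{-4}+(\frac{89}{2}-28\zeta_2)\om^{-3}$, so that $\Delta$ has
no $C_F^2$ term. It has no $C_A^2$ term either, since $k_2$ is proportional to
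$C_F$.

It follows that $\Delta=0$. In fact, $\Delta$ multiplies the odd term
$a^2r^3Y$ in the large-$r$ amplitude. By the counting given above, this term
can come only from
$Y\int(dl_\perp^2/l_\perp^2)\,\Phi(l_\perp^2/Q_1^2)\,\Phi(l_\perp^2/Q_2^2)$,
where $\Phi$ is the one-loop coupling of a photon to the exchanged pair. If
the Mellin transform of $\Phi$ behaves as $c/\gamma^j$ for $\gamma\to0$, the
highest odd power in this integral is $r^{2j-1}$, with a coefficient
proportional to $c^2$. There is no $r^5Y$ term, because the
double-logarithmic amplitude is even~\cite{BL}. Thus $\Delta$ is proportional
to the square of a linear combination of $C_F$ and $C_A$, and vanishes together
with its $C_F^2$ and $C_A^2$ terms. As a check, the numerical parametrisation
of Ref.~\cite{VMVphoton} has $201.6-10.992\,n_f$ as the coefficient of
$\ln^2x$. Both numbers are within $0.3\%$ of Eq.~(\ref{k2x}) with $\Delta=0$.

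We take the all-order kernel from the small-$x$ resummation of deep-inelastic
scattering~\cite{DKMV,Velizhanin}. Through its three highest towers, $P$
satisfies
\begin{align}
P\,(\om-P+\beta_0a)&=\lambda\Big[1+\frac\om2+(1-2\zeta_2)\om^2\Big]
+\sum_{j\ge3}\nu_j\,a^j\om^{4-2j}\nonumber\\
&\quad+a^2C_F\Big[\frac{25}{3}\beta_0+\frac{20}{3}C_A+(8\zeta_2-13)C_F\Big].
\label{Pres}
\end{align}
The $\nu_j$ are proportional to $\zeta_2$ and suppressed at large $N_c$. The
three-loop splitting function~\cite{MVVns} gives
$\nu_3=-12\zeta_2C_F(C_A-2C_F)(5C_A-6C_F)$, and $\nu_4$ is contained in the
four-loop one~\cite{fourloop}. We keep the $\nu_j$ with $j\ge4$ as parameters,
because the all-order structure of these terms is still under
discussion~\cite{zeta2}. With $S_0=(1-4\lambda/\om^2)^{1/2}$, the coefficient
functions of Ref.~\cite{DKMV} give $C^L/C=2\lambda$ at leading weight, and
\begin{equation}
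\ln C=-\frac12\ln S_0+\frac\om8\Big(3-4S_0+\frac{1}{S_0^2}\Big)
+\frac{b\,\om}{96}\Big(44-33S_0+\frac{6}{S_0}-\frac{12}{S_0^2}
-\frac{5}{S_0^3}\Big)
\label{Cres}
\end{equation}
through weight 1.

It is convenient to define $\Lambda$ as the right-hand side of
Eq.~(\ref{Pres}) minus $\beta_0a\lambda$,
\begin{align}
\Lambda&=\lambda\Big[1+\frac\om2+(1-2\zeta_2)\om^2+\chi\lambda\Big]
+\sum_{j\ge3}\nu_j\,a^j\om^{4-2j},\nonumber\\
\chi&=\frac{19}{6}b+\frac{5C_A}{3C_F}+2\zeta_2-\frac{13}{4},
\end{align}
and to set $\xi=\Lambda/\om^2$, $S=(1-4\xi)^{1/2}$ and $\ep=\beta_0a/\om$. The
parameter $\ep$ has weight 1. To the required accuracy,
\begin{equation}
\partial\big[\ep^jg(S)\big]=-\om\,\ep^{j+1}(\vartheta+j)\,g(S),\qquad
\vartheta=\xi\frac{d}{d\xi}=-\frac{1-S^2}{2S}\frac{d}{dS}.
\end{equation}
Solving Eq.~(\ref{Pres}) and differentiating Eq.~(\ref{Cres}), we find
\begin{align}
\frac P\om&=\frac{1-S}{2}-\ep\,\frac{1-S}{2S}+\ep\,\om\,\frac{1-S^2}{4S}
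+\ep^2\,\frac{1-S^2}{4S^3},\nonumber\\
\frac{\partial\ln C}{\om}&=-\ep\,\frac{1-S^2}{4S^2}-\ep\,\om\,\frac{1-S^2}{4S}
+\ep^2\,\frac{5+8S-2S^2-11S^4}{16S^5}.
\end{align}
Their sum is
\begin{equation}
\frac K\om=\frac{1-S}{2}-\ep\,\frac{(1-S)(1+3S)}{4S^2}
+\ep^2\,\frac{5+8S+2S^2-15S^4}{16S^5}.
\end{equation}

We can now solve Eq.~(\ref{eq2}) in powers of $\ep$. Its square bracket equals
\begin{equation}
\om\Big[S+\ep\,\frac{1-S^2}{2S^2}-\ep^2\,\frac{(1-S^2)(5+3S^2)}{8S^5}\Big].
\end{equation}
The term linear in $\ep$ cancels against $\partial H$, and we are left with
\begin{equation}
H=\frac{\rho}{\om S}\Big[1+\ep^2\,\frac{(1-S^2)(5+3S^2)}{8S^6}\Big].
\end{equation}
Dividing by $\om-K$ gives $Z=\rho\,\om^{-2}(z_0+\ep z_1+\ep^2z_2)$, with
\begin{align}
z_0&=\frac{2}{S(1+S)},\qquad z_1=-\frac{(1-S)(1+3S)}{S^3(1+S)^2},\nonumber\\
z_2&=\frac{(1-S)(5+20S+38S^2+52S^3+45S^4)}{4S^7(1+S)^3}.
\end{align}
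By Eq.~(\ref{eq1}), the poles of $M$ are those of
$2\rho\,\om^{-3}(m_0+\ep m_1+\ep^2m_2)$, where $m_0=z_0$,
$m_1=z_1-\vartheta m_0$ and $m_2=z_2-(\vartheta+1)m_1$. Explicitly,
\begin{align}
m_0&=\sum_{n\ge0}\binom{2n+1}{n}\xi^n,\nonumber\\
m_1&=-\frac{2(1-S)(1+3S+S^2)}{S^3(1+S)^2}
=-\sum_{n\ge0}\frac n2\binom{2n+3}{n+1}\xi^n,\nonumber\\
m_2&=\frac{(1-S)(5+20S+50S^2+100S^3+113S^4+32S^5)}{4S^7(1+S)^3}\nonumber\\
&=\sum_{n\ge0}\frac{n(n^2+15n+32)}{12}\binom{2n+3}{n}\xi^n.
\label{ms}
\end{align}
The series follow from the standard sums
$g_j=\sum_n\binom{2n+j}{n}\xi^n=S^{-1}[2/(1+S)]^j$. In fact $m_0=g_1$, and
differentiation shows that $m_1=-\frac12\vartheta[(g_1-1)/\xi]$ and
$m_2=\frac1{12}\vartheta(\vartheta^2+15\vartheta+32)g_3$.

It remains to invert the Mellin transform. Leaving the $\nu_j$ aside for the
moment,
\begin{equation}
\frac\rho\om\,\xi^n=\frac{\lambda^n}{\om^{2n}}
\Big[1+\frac{n-2}{2}\,\om+e_n\om^2+(2\zeta_2-5+n\chi)\lambda\Big],\qquad
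e_n=\frac{n^2+3n+12}{8}-2n\zeta_2.
\end{equation}
We insert this in Eq.~(\ref{ms}), use $\ep=b\lambda/\om$, and replace
$\om^{-j-1}$ by $Y^j/j!$. The terms of weight $-2$ and $-1$ give the first
tower of Eq.~(\ref{main}) and Eq.~(\ref{An}). Those of weight 0 give
\begin{align}
B_n\big|_{r=0}&=4n(2n+1)e_n+2n(n+1)\big[2\zeta_2-5+(n-1)\chi\big]\nonumber\\
&\quad-b\,n(n-1)(n-3)(2n+1)+\frac{b^2}{6}\,n(n-1)(n-2)(n^2+11n+6),
\end{align}
which is Eq.~(\ref{Bn}) at $r=0$. Each derivative with respect to $r$ raises
the weight by one, and odd powers of $r$ are absent, so only the $r^2$ term is
needed. At leading weight its poles are those of
$\frac18r^2(E+2\partial_2)^2\cM\simeq-\frac14r^2(\om-2K)Z=-r^2/[2(1+S)]$. They
add $-nr^2/2$ to $B_n$, in agreement with Ref.~\cite{BL}. The $\nu_j$ enter
linearly, through the shift of $\xi$ in $m_0$, and give
\begin{equation}
\delta f=\sum_{j\ge3}\sum_{n\ge1}2n\binom{2n+1}{n}\,\nu_j\,a^j\lambda^{n-1}
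\frac{Y^{2n+2j-3}}{(2n+2j-3)!}.
\label{deltaf}
\end{equation}
Finally, at leading weight $\rho^L=2\om$, and Eq.~(\ref{eq3}) gives
$M_{TL}=2/S=2+4\xi m_0$. This is Eq.~(\ref{allLT}). The moments $\cM_{LL}$
start at weight 2, and the derivation is complete.

The running-coupling term in Eq.~(\ref{An}) can be cross-checked at all
orders. The ladder with $n$ rungs contributes $\lambda^nY^{2n+2}/[(n+1)!]^2$
to $\int dY f_{TT}$~\cite{BL}. The logarithms of the Sudakov variables $\alpha$
and $\beta$ of its $n+1$ cells are ordered in opposite senses, and uniformly
distributed over intervals of length $Y$. Following Ref.~\cite{EGT}, we take
the coupling of each rung at the scale $\alpha\beta s$, formed with the larger
$\alpha$ and the larger $\beta$ of the two adjacent cells. The logarithm of
this scale exceeds $\ln Q_1Q_2$ by $Y/(n+2)$ on average, so the ladder is
multiplied by $1-\beta_0a\,nY/(n+2)$. Differentiating with respect to $Y$, we
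recover the term proportional to $b$ in $A_{n+1}$.

We discuss briefly the size of the corrections. Let us add the four
polarisation states with equal weights, and take $r=0$ and $\as=0.2$.
Equations (\ref{nloTT}) and (\ref{nloLT}) then raise the lowest-order cross
section by about $9\%$, $23\%$, $40\%$ and $63\%$ at $Y=3$, 4, 5 and 6. The
Monte Carlo calculation of Ref.~\cite{CDFT} found a correction that is
negligible at the lower end of the range $2<Y<7$, and exceeds $50\%$ at the
upper end. The comparison is only qualitative, since that calculation includes
the lepton cuts, the power corrections and a different scale choice. It does
indicate that the rise is accounted for by the logarithms of quark exchange.

At the next order Eq.~(\ref{main}) gives, for $n_f=4$ and $r=0$,
\begin{equation}
f_{TT}\big|_{\as^2}=\lambda^2\Big[\frac16Y^5-1.30\,Y^4+1.81\,Y^3
+\ord(Y^2)\Big].
\end{equation}
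At $Y=6$ the three terms amount to $+23\%$, $-30\%$ and $+7\%$ of the
lowest-order cross section. The double logarithm alone is therefore not a
reliable estimate of the quark-exchange corrections at LEP2, and the lower
powers of $Y$, which we have not computed, may matter as well. Moreover, the
loop momenta reach down to the scale $Q_1^2Q_2^2/s$, and non-perturbative
effects set in when that scale becomes hadronic~\cite{BL}. Quark masses, jet
rates, and diagrams with the photons on different quark loops lie outside our
analysis. The last of these include gluon exchange, so a BFKL prediction can
be added to Eq.~(\ref{main}) without double counting.

\end{document}
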